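# Nonlinear Perturbation Theory at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative solution of a nonlinear differential equation is a sum over rooted trees. For a class of semilinear equations obeying a maximum principle, this sum is shown to be a Stieltjes series at every point. The class contains elliptic, parabolic and discrete problems with any power nonlinearity $\varphi^p$, $p\ge2$, and the result extends to the exponential. The trees then give the exact solution at arbitrarily strong coupling, between bounds that close at an explicit geometric rate. When the linear part has zero or negative modes, a modified Green function gives a tree series that converges at any distance from the bifurcation point.

---

In a linear problem, the Born expansion can remain useful after it has ceased to converge. If $H_0$ and $V$ are positive, the spectral theorem gives $(f,(H_0+\epsilon V)^{-1}f)=\int d\mu(s)/(1+\epsilon s)$ for a positive measure $\mu$. The expansion of such an integral is called a Stieltjes series, and its Padé approximants enclose the exact value for every $\epsilon>0$ [1]. This argument is not available for nonlinear equations.

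Rossano and Brouder [2] obtained a Born expansion for nonlinear equations $F_0(\varphi)=\epsilon F_1(\varphi)$. Given a solution of $F_0(\varphi_0)=0$, it is the Butcher series

$$\varphi(x)=\varphi_0(x)+\sum_t\frac{\epsilon^{\|t\|}}{\sigma(t)}\,\bar\varphi(t;x), \tag{1}$$

where $t$ runs over rooted trees. Their series is formal, and they left its convergence and resummation open. Here we sum it for a class of equations whose simplest member is

$$-\Delta\varphi+V\varphi+\epsilon\,q\,\varphi^p=f,\qquad q(x),f(x)\ge0,\quad p\ge2. \tag{2}$$

We prove that there are a number $R>0$ and, for each $x$, a probability measure $\mu_x$ such that Eq. (1) is the expansion of the exact solution

$$\varphi(x;\epsilon)=\varphi_0(x)\int_{[0,1/R]}\frac{d\mu_x(s)}{1+\epsilon s}. \tag{3}$$

Thus all singularities in $\epsilon$ lie on the cut $(-\infty,-R]$. The Padé approximants $\varphi_N^-=[N-1/N]$ and $\varphi_N^+=[N/N]$, which use only trees of order $\|t\|\le2N$, then satisfy for every $\epsilon>0$

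$$\varphi_N^-\le\varphi\le\varphi_N^+,\qquad \varphi_N^+-\varphi_N^-\le4\zeta^{2N}\varphi_0,\qquad \zeta=\frac{\sqrt{1+\epsilon/R}-1}{\sqrt{1+\epsilon/R}+1}. \tag{4}$$

We first define the terms of Eq. (1) and derive Eqs. (3) and (4). Next we examine other nonlinearities and the need for the hypotheses. We end with zero modes and a soluble example.

The trees are those of Refs. [2,3], with two colours to keep track of the powers of $\epsilon$. A black vertex has any number of children, and a white vertex has at least two. Let $B_\bullet(t_1,\dots,t_k)$ and $B_\circ(t_1,\dots,t_k)$ be obtained by attaching $t_1,\dots,t_k$ to a new black or white root. Let $G$ be the Green function of the linearization $M=F_0'(\varphi_0)$, with homogeneous boundary conditions. We set

$$\bar\varphi(B_\bullet(t_1,\dots,t_k))=GF_1^{(k)}(\varphi_0)[\bar\varphi(t_1),\dots,\bar\varphi(t_k)],$$

$$\bar\varphi(B_\circ(t_1,\dots,t_k))=-GF_0^{(k)}(\varphi_0)[\bar\varphi(t_1),\dots,\bar\varphi(t_k)].$$

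The order $\|t\|$ is the number of black vertices, and $\sigma(t)$ is the number of colour-preserving automorphisms. Each order contains finitely many trees. By Taylor's formula, Eq. (1) is the unique formal power series starting at $\varphi_0$ that solves

$$\varphi=\varphi_0+G\big[\epsilon F_1(\varphi)-F_0(\varphi)+M(\varphi-\varphi_0)\big]. \tag{5}$$

Convergence of such series at weak coupling was proved by Harrivel in 2006 [4], and by DeFilippis, Moskow and Schotland in 2022 and 2024 [5]. At stronger coupling, Padé approximants are used numerically [6]. For finite polynomial systems, Stahl's theory gives their convergence in capacity, without pointwise bounds [7]. The Stieltjes property is known for the scalar equations that generate the Fuss–Catalan numbers and the Lambert function [8].

The closest result we know is that of Barnsley and Bessis [9]. For elliptic equations with a quadratic nonlinearity, they showed that the positive solution is analytic for $\operatorname{Re}\epsilon>0$ and is the Laplace transform of a positive measure. From this they obtained converging bounds by generalized Padé approximants. Equation (3) is strictly stronger than a Laplace representation. It replaces the half-plane by the cut plane, holds for all $p\ge2$, and gives the rate (4).

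To describe the class of equations, we need some standard facts [10]. Put $\Omega=\mathbb C\setminus(-\infty,0]$. A Stieltjes function is a holomorphic function $S$ on $\Omega$ with $S\ge0$ on $(0,\infty)$ and $\operatorname{Im}S\le0$ in the upper half-plane. These are exactly the functions

$$S(z)=\int_{[0,\infty]}\frac{1+u}{z+u}\,d\nu(u), \tag{6}$$

with $\nu$ finite and positive. If $S$ continues holomorphically, with real values, across an open real interval $I$, then $\nu$ has no mass in $-I$.

For $z_1>0$ and $S\neq0$, Eq. (6) shows that $S(z)/S(z_1)$ is an average of the numbers $(z_1+u)/(z+u)$. Hence, if $S(z_1)$ lies between two fixed positive constants, $S$ maps each compact subset of $\Omega$ into a fixed compact subset of $\Omega$. By Vitali's theorem, Stieltjes functions that converge on an interval of $(0,\infty)$ converge on all of $\Omega$ to a Stieltjes function.

A complete Bernstein function is a function $b(w)=wS(w)$. Examples are $w^a$ for $0\le a\le1$, $w/(1+w)$, and their positive combinations. By Eq. (6), $b(w)$ lies in the convex cone spanned by $1$ and $w$, and

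$$0\le b'(1)\le b(1),\qquad b'(w)\ge b'(1)/\max(1,w)^2\quad(w>0). \tag{7}$$

We fix a real number $m\ge1$ and consider

$$F_0(\varphi)=A\varphi+\varphi\,b_0(x,\varphi^m)-f,\qquad F_1(\varphi)=-\varphi^{m+1}b_1(x,\varphi^m). \tag{8}$$

Here $A$ is linear, and $b_0,b_1$ are complete Bernstein functions depending measurably on $x$. So $F_0$ may contain any powers of $\varphi$ between $1$ and $m+1$, and $F_1$ any powers between $m+1$ and $2m+1$. Equation (2) is the case $m=p-1$, $b_0=0$, $b_1=q$.

We assume that $\varphi_0>0$, and that $b_0(x,\varphi_0^m)$ and $\varphi_0^mb_1(x,\varphi_0^m)$ are bounded by a constant $K$. With $\beta=m\varphi_0^m\,\partial_wb_0(x,\varphi_0^m)$, we have

$$M=A+b_0(x,\varphi_0^m)+\beta,\qquad M\varphi_0=f+\beta\varphi_0 .$$

The maximum principle is assumed in the following form. For all $\tau>0$, the operators $G$ and $P_\tau=(1+\tau M)^{-1}$ are positive kernels, and for some constant $\Gamma>0$

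$$(1-P_\tau)G=\tau P_\tau,\qquad P_\tau[(1+\tau\beta)\varphi_0]\le\varphi_0,\qquad G\varphi_0\le\Gamma\varphi_0 . \tag{9}$$

Nothing else about $A$ is used. It need not be symmetric or local, and $x$ may range over any measurable space.

These conditions hold in the usual situations [11]. The first is the resolvent identity. For the second, the function $\xi=\varphi_0-P_\tau[(1+\tau\beta)\varphi_0]$ solves $(1+\tau M)\xi=\tau f$ with the boundary data of $\varphi_0$. So $\xi\ge0$ when $f$ and these data are nonnegative.

For the third, take $A=-\Delta+V$ on a smooth bounded connected domain, with $V$ and $f\geq0$ bounded and smooth nonnegative Dirichlet data. If $f$, $\beta$ and the data are not all zero, then $\varphi_0$ is a strict supersolution for $M$, so $G$ and $P_\tau$ exist and are positive. By Hopf's lemma $\varphi_0$ is at least a multiple of the distance to the boundary, while $G\varphi_0$ is at most such a multiple. For the corresponding heat operator with time $x_0\in(0,T]$, the inequality $M(x_0\varphi_0)\ge\varphi_0$ gives $\Gamma=T$.

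The main result can now be stated.

*Under these hypotheses there is an $R>0$, bounded below in terms of $m$, $K$ and $\Gamma$, such that Eq. (1) converges for $|\epsilon|<R$ and its sum has the form (3). The function (3) solves Eq. (5) for all $\epsilon\notin(-\infty,-R]$. For $\epsilon\ge0$ it is the only solution for which $\varphi/\varphi_0$ lies between two positive constants. Moreover, $(\varphi/\varphi_0)^m$ is also a Stieltjes function of $\epsilon$.*

The proof exhibits the solution as a limit of functions confined to a complex sector that depends on $\epsilon$. Invariant convex sets are a classical tool for elliptic and parabolic systems [12], and sectors are used in a similar way to study powers of Stieltjes functions [10]. What we add is an iteration in which both the linear and the nonlinear step respect the same sector.

We begin by normalizing. Put $\chi=\varphi/\varphi_0$, $\mathcal G=\varphi_0^{-1}G\varphi_0$ and $\mathcal P=\varphi_0^{-1}P_\tau\varphi_0$. Suppressing $x$, define

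$$g_0(w)=b_0(\varphi_0^mw),\qquad g_1(w)=\varphi_0^m\,b_1(\varphi_0^mw).$$

These are complete Bernstein functions with $g_j(1)\le K$, and $\beta=mg_0'(1)\le mK$. Equation (5) becomes

$$\chi=1-\mathcal G\,r(\chi),\qquad r(\chi)=\chi\,n(\chi)+\beta, \tag{10}$$

$$n(\chi)=g_0(\chi^m)-g_0(1)-\beta+\epsilon\chi^mg_1(\chi^m).$$

At $\epsilon=0$ we have $r(1)=r'(1)=0$. Near $\chi=1$, $\epsilon=0$, the function $r$ is holomorphic and bounded uniformly in $x$. Put $\ell=1/(4\Gamma)$. We can choose $\delta<1/2$ and $\epsilon_0$, depending only on $m,K,\Gamma$, such that

$$|r'(\chi)|\le\ell,\quad |r(1)|\le\ell\delta/2\qquad\text{for }|\chi-1|\le\delta,\ |\epsilon|\le\epsilon_0 .$$

The right-hand side of Eq. (10) is then a contraction of ratio $1/4$ on the ball $\sup_x|\chi-1|\le\delta$. Its fixed point $\chi$ satisfies $|\chi-1|\le\delta/6$ and is holomorphic for $|\epsilon|<\epsilon_0$. Its Taylor series is Eq. (1) divided by $\varphi_0$. This local step is classical.

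To reach large $\epsilon$, we apply $1-\mathcal P$ to Eq. (10). By Eq. (9),

$$\chi=\mathcal P\,U(\chi)+h,\qquad U(\chi)=\chi-\tau\chi\,n(\chi),\qquad h=1-\mathcal P(1+\tau\beta)\ge0. \tag{11}$$

We replace $U$ by a map that agrees with it to first order in $\tau$, and iterate:

$$\tilde U(\chi)=\big\{\chi^{-m}[1+m\tau\,n(\chi)]\big\}^{-1/m},\qquad \chi_{k+1}=\mathcal P\,\tilde U(\chi_k)+h,\qquad\chi_0=1. \tag{12}$$

Powers are principal values, and we take $2m(m+1)K\tau\le1$.

Let $\arg\epsilon=\vartheta\in[0,\pi)$. We claim that all $\chi_k(x;\epsilon)$ lie in the sector

$$\Sigma_\vartheta=\{z\ne0:\ -\vartheta/m\le\arg z\le0\}.$$

For $z\in\Sigma_\vartheta$, the number $v=z^{-m}$ lies in the convex cone $C$ spanned by $1$ and $\epsilon$. The quantity in braces in Eq. (12), evaluated at $z$, is

$$\big[1-m\tau(g_0(1)+\beta)\big]v+m\tau\,v\,g_0(1/v)+m\tau\,\epsilon\,g_1(1/v). \tag{13}$$

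The first term is $v$ times a number not smaller than $1/2$. The second lies in the cone spanned by $v$ and $1$. The third lies in the cone spanned by $\epsilon$ and $\epsilon/v$, and $0\le\arg(\epsilon/v)\le\vartheta$. So all three terms belong to $C$. Projecting on the bisector of $C$ shows that their sum has modulus at least $\frac12|v|\cos(\vartheta/2)$. Therefore

$$\tilde U(z)\in\Sigma_\vartheta,\qquad|\tilde U(z)|\le\big[2/\cos(\vartheta/2)\big]^{1/m}|z|.$$

Since $m\ge1$, the sector $\Sigma_\vartheta$ has opening less than $\pi$. It is therefore preserved by integration against the positive kernel $\mathcal P$ followed by addition of $h\ge0$. The result is not zero, because $h(x)=1$ wherever the measure $\mathcal P(x,\cdot)$ vanishes. This proves the claim. The lower half-plane is treated by complex conjugation.

The same induction shows that $\chi_k$ is holomorphic for $\epsilon\in\Omega$, and bounded uniformly in $x$ on compact subsets of $\Omega$. Hence $\chi_k$ and $\chi_k^m$ are Stieltjes functions of $\epsilon$.

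It remains to show that the iterates approach $\chi$, and it is enough to do so for $0<\epsilon\le\epsilon_0$. The weight $\omega=\sum_{k\ge0}(2\ell\mathcal G)^k1$ satisfies $1\le\omega\le2$ and $\omega=1+2\ell\mathcal G\omega$. Applying $1-\mathcal P$ and using $\mathcal P1\le1$ gives $(1-\mathcal P)\omega\ge2\ell\tau\mathcal P\omega$, that is,

$$\mathcal P\omega\le\omega/(1+2\ell\tau). \tag{14}$$

On $[1-\delta,1+\delta]$ we have $|U'|=|1-\tau r'|\le1+\ell\tau$. For small $\tau$ we also have $|\tilde U-U|\le L\tau^2$ there, with $L$ independent of $x$, $\epsilon$ and $\tau$.

Let $d_k=\sup_x|\chi_k-\chi|/\omega$, so that $d_0\le\delta/6$. If $d_k\le\delta/3$, then $|\chi_k-1|<\delta$, and Eqs. (11), (12) and (14) give

$$d_{k+1}\le\frac{(1+\ell\tau)d_k+L\tau^2}{1+2\ell\tau}.$$

The right-hand side is an increasing affine contraction of $d_k$, with fixed point $L\tau/\ell$. If $L\tau/\ell\le\delta/3$, the bound $d_k\le\delta/3$ thus holds for all $k$, and $\limsup_kd_k\le L\tau/\ell$ uniformly in $\epsilon$.

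Letting $\tau\to0$, with $k$ large enough for each $\tau$, we obtain Stieltjes functions converging to $\chi$ and to $\chi^m$ on $(0,\epsilon_0]$. So $\chi$ and $\chi^m$ extend to Stieltjes functions.

Since $\chi$ is holomorphic for $|\epsilon|<\epsilon_0$, its measure in Eq. (6) vanishes on $[0,\epsilon_0)$. The substitution $s=1/u$ and the value $\chi=1$ at $\epsilon=0$ give Eq. (3), with

$$1/R=\sup_x\,\max\operatorname{supp}\mu_x\le1/\epsilon_0.$$

On compact subsets of $\mathbb C\setminus(-\infty,-R]$, the values of $\chi^m$ stay in a compact subset of $\Omega$ independent of $x$. Both sides of Eq. (10) are therefore holomorphic in this cut plane, and the equation holds there by the identity theorem.

For uniqueness we use Krasnoselskii's concavity argument [13]. Let $\epsilon\ge0$, and let $y_1,y_2$ be solutions of Eq. (10) lying between positive constants. Suppose that $\theta=\inf y_2/y_1<1$. Choose $\tau$ so small that $U'\ge1/2$ on a compact interval of $(0,\infty)$ containing all values of $\theta y_1$ and $y_2$. By Eq. (7), for some $c>0$,

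$$U(\theta y_1)-\theta U(y_1)=\tau\theta y_1\,[n(y_1)-n(\theta y_1)]\ge c\,\tau\beta .$$

We may take $c\le1-\theta$. Then Eq. (11) shows that $d=y_2-\theta y_1\ge0$ satisfies

$$d\ge\tfrac12\mathcal Pd+c\,(\tau\mathcal P\beta+h)=\tfrac12\mathcal Pd+c\,(1-\mathcal P1).$$

Iteration gives $d\ge c\,2^{-k}(1-\mathcal P^k1)$. By Eq. (14), $\mathcal P^k1\to0$ uniformly, so $\inf d>0$. This contradicts the definition of $\theta$. Hence $y_2\ge y_1$, and by symmetry $y_2=y_1$. The main result is proved.

We now turn Eq. (3) into summation formulas. In them, $R$ may be replaced by any finite positive lower bound.

The approximant $[N-1/N]$ of $\chi$ is the $N$-point Gauss rule for $\mu_x$, and it is exact if $\mu_x$ is carried by at most $N$ points. Otherwise its error is [1]

$$\frac1{Q(-1/\epsilon)^2}\int\frac{Q(s)^2\,d\mu_x(s)}{1+\epsilon s}, \tag{15}$$

where $Q$ is the orthogonal polynomial of degree $N$. For $\epsilon>0$, this $Q$ minimizes (15) among polynomials of degree at most $N$. Indeed, a competitor can be scaled to the form $Q+(1+\epsilon s)Y$ with $\deg Y<N$, and the cross term vanishes by orthogonality.

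We compare with the Chebyshev polynomial $\Pi(s)=T_N(1-2Rs)$. It satisfies $|\Pi|\le1$ on $[0,1/R]$ and $\Pi(-1/\epsilon)=(\zeta^N+\zeta^{-N})/2$. Thus

$$0\le\chi-[N-1/N]\le4\zeta^{2N}\chi.$$

Next write $\chi=1-\epsilon\int s\,d\mu_x/(1+\epsilon s)$ and apply the same bound to the measure $s\,d\mu_x$. This gives

$$0\le[N/N]-\chi\le4\zeta^{2N}(1-\chi).$$

The sum of the two inequalities is Eq. (4). By the minimum property, both bounds improve monotonically with $N$.

There is also a formula linear in the trees, obtained with the acceleration method of Cohen, Rodriguez Villegas and Zagier [14]. Write $\Pi(s)=\sum_{j=0}^Na_j(-s)^j$ and define weights $W_k\in[0,1]$ by

$$a_j=\frac N{N+j}\binom{N+j}{2j}(4R)^j,\qquad W_k=\frac{\sum_{j>k}a_j\epsilon^{-j}}{\sum_{j\ge0}a_j\epsilon^{-j}}.$$

Summing finite geometric series gives $1-\Pi(s)/\Pi(-1/\epsilon)=(1+\epsilon s)\sum_{k<N}W_k(-\epsilon s)^k$. We divide by $1+\epsilon s$ and integrate against $\mu_x$ to find, for every $\epsilon>0$,

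$$\Big|\,\varphi-W_0\varphi_0-\sum_{\|t\|<N}W_{\|t\|}\frac{\epsilon^{\|t\|}}{\sigma(t)}\bar\varphi(t)\Big|\le2\zeta^N\varphi . \tag{16}$$

The weights depend on the equation only through $\epsilon/R$.

In summary, an accuracy $\eta$ relative to $\varphi_0$ is reached at all points with $O(\sqrt{1+\epsilon/R}\,\log(1/\eta))$ orders of perturbation theory, however far $\epsilon>0$ lies outside the disk of convergence.

The trees also determine $R$. Write $\chi=\sum_kc_k(x)(-\epsilon)^k$. The $c_k(x)$ are the moments of $\mu_x$, so $R$ is the exact radius of convergence in the uniform norm. Where $c_1(x)\ne0$, the ratio $c_{k+1}(x)/c_k(x)$ increases to $\max\operatorname{supp}\mu_x$. Hence every ratio $c_k(x)/c_{k+1}(x)$ is an upper bound for $R$, and $R$ is their infimum.

If $R$ is finite, it marks a real instability: as $\epsilon$ decreases to $-R$, the function $\chi$ and the operator $[1+\mathcal Gr'(\chi)]^{-1}$ cannot both stay bounded. Otherwise, since $\chi\ge1$ there, the implicit function theorem would continue $\chi$ to a neighbourhood of $-R$ independent of $x$. All the $\mu_x$ would then vanish on a fixed interval around $1/R$, contrary to the definition of $R$.

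Two other kinds of perturbation can be treated. The first is the Liouville–Gelfand equation $\xi=-\epsilon G(qe^\xi)$. Here $q\ge0$ is bounded, and $G$ satisfies Eq. (9) with $\varphi_0=1$ and $\beta=0$, as the Dirichlet Green function of a bounded domain does.

We apply the main result to $\chi=1-(\epsilon/m)G(q\chi^{m+1})$. The function $\xi_m=m(\chi-1)$ solves $\xi_m=-\epsilon G[q(1+\xi_m/m)^{m+1}]$. For $\epsilon$ in a disk independent of $m$, these equations are uniform contractions on $\sup|\xi|\le1/2$. So $\xi_m\to\xi$ and $\chi^m\to e^\xi$ as $m\to\infty$. Therefore $e^\xi$ has the form (3) and obeys Eq. (4), with $\varphi_0=1$.

For $\epsilon<0$ all trees of this problem are nonnegative, and any bounded real solution dominates their sums over bounded height. So $R$ is exactly the explosion threshold, and the ratios of consecutive coefficients of $e^\xi$ bound it from above.

The second is a finite sum $F_1=-\sum_jq_j\varphi^{j+1}$ with exponents $m\le j\le m(1+\gamma)$, where $\gamma\ge1$ is arbitrary and the $\hat q_j=q_j\varphi_0^j$ are nonnegative and bounded. In Eq. (12), we take $\tilde U$ with $g_1=0$ and compose it with the maps

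$$z\mapsto z\,(1+j\tau\epsilon\hat q_jz^j)^{-1/j}.$$

If $z\in\Sigma_\vartheta$ and $\vartheta<\pi/\gamma$, the argument $\vartheta+j\arg z$ of $\epsilon z^j$ lies in $[-\gamma\vartheta,\vartheta]\subset(-\pi,\pi)$. Each map then multiplies $|z|$ by at most $\cos(\gamma\vartheta/2)^{-1/j}$. It moves $\arg z$ to a value between $\arg z$ and $-\vartheta/j$, so it preserves $\Sigma_\vartheta$.

The composition is again $U+O(\tau^2)$, and the convergence argument is unchanged. The iterates and their $m$th powers are now Stieltjes functions of $\epsilon^\gamma$. So the sum of Eq. (1) continues to a solution in $|\arg\epsilon|<\pi/\gamma$, with $\chi$ bounded in every smaller sector.

Fix $0<\Theta<\pi/\gamma$. For small $\epsilon_1>0$, the region $|\arg(\epsilon+\epsilon_1)|<\Theta$ is covered by such a sector and the disk $|\epsilon|<\epsilon_0$. It is mapped onto the unit disk by $(u-1)/(u+1)$, where $u=(1+\epsilon/\epsilon_1)^{\pi/(2\Theta)}$. Re-expanded in this variable, Eq. (1) converges geometrically for every $\epsilon>0$. For linear $A$ and $b_0=0$, this covers every polynomial $-F_1$ with nonnegative coefficients and no constant or linear term.

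The two main hypotheses cannot be dropped. For $0<m<1$, the equation $d\varphi/dx=-\epsilon\varphi^{m+1}$ with $\varphi(0)=1$ has the solution $(1+m\epsilon x)^{-1/m}$. It decays faster than $1/\epsilon$, which Eq. (3) forbids.

As for the maximum principle, let $A$ be an invertible real matrix and $p\ge2$ an integer. Suppose that, for every $f\ge0$, each component of the series solution of $A\varphi+\epsilon\varphi^p=f$ is a Stieltjes function. Setting $\epsilon=0$ gives $A^{-1}\ge0$. By continuation, the equation holds for all $\epsilon>0$ with $0\le\varphi\le\varphi_0$. Hence $\varphi\to0$ and $\epsilon\varphi_i^p\to f_i$ as $\epsilon\to\infty$.

Take for $f$ the $j$th basis vector. For $i\ne j$ we have $\varphi_i=o(\varphi_j)$, and

$$0\ge-\epsilon\varphi_i^p=(A_{ij}+o(1))\varphi_j.$$

So $A_{ij}\le0$. Together with $A^{-1}\ge0$, this is the discrete maximum principle.

We now come to zero modes. Their treatment in Ref. [2] is formal and assumes a nondegeneracy condition. For degenerate subharmonic bifurcations, Corsi and Gentile obtained tree expansions that converge near the bifurcation point [15]. For the positive branch of the equations considered here, we obtain a series that converges at any distance from it.

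Let $A=-\Delta+V$ on a domain as above, with zero Dirichlet data. Let its ground state $\psi_0>0$ satisfy $A\psi_0=-\kappa\psi_0$ with $\kappa\ge0$. For $\kappa=0$ this is a zero mode, and for $\kappa>0$ there may be any number of zero and negative modes. Consider

$$A\varphi+Z(\varphi)=f,\qquad Z(\varphi)=\sum_{j=1}^{m}q_j(x)\varphi^{j+1}. \tag{17}$$

The degree is arbitrary, the $q_j\ge0$ are bounded, and $\inf q_m>0$. We assume that $f\ge0$ and that $\kappa+f/\psi_0$ lies between two positive constants.

As in homotopy methods, we choose the unperturbed problem so that a trial function solves it exactly. Put $\varphi_0=\lambda\psi_0$, with $\lambda>0$ so small that the bounded function $\rho=\kappa+[f-Z(\varphi_0)]/\varphi_0$ is nonnegative. Define

$$F_1(\varphi)=-\rho\,\varphi^{m+1}/\varphi_0^m,\qquad F_0(\varphi)=A\varphi+Z(\varphi)-f-F_1(\varphi).$$

Then $F_0(\varphi_0)=0$, and Eq. (17) is the case $\epsilon=-1$. The linearization is $M=A+Z'(\varphi_0)+(m+1)\rho$. It has $\varphi_0$ as a strict supersolution, so it has a positive Green function.

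*With this Green function, the series (1) converges at $\epsilon=-1$, without resummation, to a positive solution of Eq. (17). Each order is nonnegative, and the convergence is geometric.*

Indeed, $\varphi_0$ is a subsolution of Eq. (17) and a large constant is a supersolution. So there is a bounded solution $\varphi_*\ge\varphi_0$ [11]. By elliptic regularity and Hopf's lemma, $\varphi_*/\varphi_0$ is bounded.

We apply the main result with $\varphi_*$ as the unperturbed solution, the same $F_1$, and the coupling $1+\epsilon$. It gives a solution

$$\varphi=\varphi_*\int_{[0,1/R_*]}\frac{d\mu_x(s)}{1+(1+\epsilon)s}$$

of $F_0=\epsilon F_1$. At $\epsilon=0$ it equals $\varphi_0$, by uniqueness. Its Taylor series in $\epsilon$ is therefore Eq. (1). At $\epsilon=-1$, the term of order $k$ is $\varphi_*\int s^k(1+s)^{-k-1}d\mu_x\ge0$. The orders $k<N$ add up to $\varphi_*$ minus the remainder

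$$\varphi_*\int\Big(\frac s{1+s}\Big)^Nd\mu_x(s)\le(1+R_*)^{-N}\varphi_*,$$

which proves the statement.

For the stationary Gross–Pitaevskii equation, $Z=q\varphi^3$ and $f=0$, we find $M=A+3\kappa$. The positive solution is thus obtained for every $\kappa>0$ from $\psi_0$ and one resolvent of the linear operator.

A soluble example connects these results with the soliton of Ref. [2]. Consider $-\varphi''+\varphi+\epsilon\varphi^3=0$ for $x>0$, with $\varphi(0)=1$ and $\varphi(\infty)=0$, so that $\varphi_0=e^{-x}$. After multiplication of the equation by $e^{2x}$, which does not change the series, the hypotheses hold with $m=2$, $K=1$ and $\Gamma=1/8$. The solution is

$$\varphi(x;\epsilon)=\frac1{\cosh x+\sqrt{1+\epsilon/2}\,\sinh x},$$

and $R=2$. At the end of the cut it becomes the soliton $1/\cosh x$. The linearization then acquires the zero mode $\sinh x/\cosh^2x$, which is the instability predicted above. At $\epsilon=16$, eight times the radius of convergence, $\zeta=1/2$ and the bounds (4) differ by at most $4^{1-N}\varphi_0$.

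In conclusion, for equations of the form (8) with a maximum principle, the nonlinear Born expansion has the same analytic structure as a positive linear one. The result does not cover dispersive problems such as the time-dependent nonlinear Schrödinger equation, and Eq. (3) is not claimed for sources that change sign. On the theoretical side, the sums over trees of each order are, up to sign, the moments of a positive measure whose support locates the first instability. On the practical side, finitely many trees give upper and lower bounds for the solution at every point and every positive coupling, and no knowledge of $R$ is needed to compute them.

---

[1] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996), Chap. 5.

[2] S. Rossano and C. Brouder, "Nonlinear perturbation theory," arXiv:nlin/0002012.

[3] J. C. Butcher, J. Austral. Math. Soc. **3**, 185 (1963); C. Brouder, Eur. Phys. J. C **12**, 521 (2000).

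[4] D. Harrivel, arXiv:math-ph/0603014.

[5] N. DeFilippis, S. Moskow and J. C. Schotland, arXiv:2211.07352 and arXiv:2410.04998.

[6] S. Abbasbandy and C. Bervillier, arXiv:1104.5073.

[7] H. Stahl, J. Approx. Theory **91**, 139 (1997); A. Trias, arXiv:1509.02421.

[8] W. Młotkowski, Doc. Math. **15**, 939 (2010); G. A. Kalugin, D. J. Jeffrey, R. M. Corless and P. B. Borwein, "Stieltjes and other integral representations for functions of Lambert W" (2011).

[9] M. F. Barnsley and D. Bessis, "Padé approximant bounds on the positive solutions of some nonlinear elliptic equations," Proc. Roy. Soc. Edinburgh Sect. A. See also their related paper, J. Math. Phys. **20**, 1135 (1979).

[10] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chaps. 2, 6 and 7.

[11] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967); H. Amann, SIAM Rev. **18**, 620 (1976).

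[12] H. F. Weinberger, Rend. Mat. **8**, 295 (1975); K. N. Chueh, C. C. Conley and J. A. Smoller, Indiana Univ. Math. J. **26**, 373 (1977).

[13] M. A. Krasnoselskii, *Positive Solutions of Operator Equations* (Noordhoff, 1964).

[14] H. Cohen, F. Rodriguez Villegas and D. Zagier, Exp. Math. **9**, 3 (2000).

[15] L. Corsi and G. Gentile, arXiv:0807.0314.
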